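\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}_{NT}}

\title[A Short Proof of a Square-root Oracle Inequality]{A Short Proof of the Oracle Inequality for the Square-root Nuclear Norm Penalized Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the oracle inequality of Beyhum and Gautier for panel data models with approximately low-rank heterogeneity. The problem is restricted to the segment joining the true matrix to its estimator. One chain of inequalities between the slopes of the residual norm gives the cone condition and controls both estimation errors. The Pythagorean theorem then concludes, without using any bound on the estimated noise level. The proof divides the rank term of the original bound by at least two and weakens the condition under which this term is finite.
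\end{abstract}

\maketitle

\section{Introduction}
When individuals are followed over time, their unobserved heterogeneity forms a matrix, which can be estimated if it is close to a matrix of small rank. Consider the model
\begin{equation}\label{model}
Y=\sum_{k=1}^K\beta_kX_k+\Gamma+E,
\end{equation}
where all matrices are $N\times T$. The outcome $Y$ and the regressors $X_k$ are observed, while the heterogeneity $\Gamma$ and the error $E$ are not. The interactive effects model of \cite{Bai} is the case where $\Gamma$ has a fixed rank, and \cite{MW} estimates it by least squares with a nuclear norm penalty. Beyhum and Gautier \cite{BG} penalize the norm of the residual instead of its square, so that the penalty level can be chosen without knowing the variance of the errors. This device comes from the square-root Lasso \cite{BCW11} and was used for other matrix problems in \cite{GK}. The main theorem of \cite{BG}, their Theorem 1, is an oracle inequality for the estimators of $\Gamma$ and of the noise level. Their rates of convergence, rank estimator, and two-stage procedure are built on it.

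The difficulty specific to square-root estimators is that the effective penalty is proportional to the estimated noise level $\widehat\sigma$, which itself depends on the estimation error. The proof in \cite{BG}, the only one of this theorem that we know, handles this in the manner of \cite{BCW11} (see also \cite{BCW14}). It bounds the error of $\widehat\sigma$ from both sides, inserts this bound in a factorized difference of squared residual norms, combines the result with an expansion of the same difference, and solves a quadratic inequality. For vector parameters, the short proof in \cite{Giraud}, its extension in \cite{Der}, and the analysis in \cite{SvdG} use first-order conditions. They arrive at an error bound which contains the residual norm of the estimator, and this norm has to be controlled as well.

This paper removes that step. The data, the truth, and the estimator form a triangle once the regressors are projected out. Its base is the prediction error, and its other two sides are the noise and the residual. We bound the base using the altitude, which is never longer than the noise, so no estimate of the length of the residual is needed. The rest of the proof is one chain of inequalities between slopes of a convex function of one variable. We obtain the theorem as stated in \cite{BG}, together with a smaller constant, and we use no result of that paper.

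Several ingredients are standard. Additivity of the nuclear norm is from \cite{RFP}, and cones and compatibility constants are used as in \cite{BRT,BvdG,KLT,BG}. The bound on the slope at the truth is the score bound of \cite{BCW11}. The bound on the slope at the estimator is a form of the variational inequality in Section 2 of \cite{SvdG}. The computation in Proposition \ref{triangle} is the one which solves a square-root Lasso in one variable. It is familiar from coordinate descent (see, \emph{e.g.}, \cite{CEN}) and from the analysis of Gaussian designs in \cite{OTH}. Our contribution is to apply it along the direction of the estimation error, where it yields the oracle inequality. We have not seen it used in this way.

\section{Preliminaries}
We keep the notation of \cite{BG}. The space $\cM$ of real $N\times T$ matrices has scalar product $\langle A,B\rangle=\mathrm{tr}(A^\top B)$. The Frobenius, nuclear, and operator norms are $|\cdot|_2$, $|\cdot|_*$, and $|\cdot|_{\op}$. Trace duality is the inequality $|\langle A,B\rangle|\le|A|_{\op}|B|_*$. The operator $M_X$ projects $\cM$ orthogonally onto $\{X_1,\dots,X_K\}^\perp$. We write $a_+=\max(a,0)$, and $a/0=\infty$ for $a>0$.

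Given $A\in\cM$, let $M_{u(A)}$ and $M_{v(A)}$ be the orthogonal projectors onto the orthogonal complements of its column and row spaces. Set
\begin{gather*}
\cP_A^\perp(D)=M_{u(A)}DM_{v(A)},\qquad \cP_A(D)=D-\cP_A^\perp(D),\\
C_{A,c}=\left\{D\in\cM:\ |\cP_A^\perp(D)|_*\le c|\cP_A(D)|_*\right\}.
\end{gather*}
The matrices $A$ and $\cP_A^\perp(D)$ have orthogonal column spaces and orthogonal row spaces. Adding their singular value decompositions therefore gives one for their sum, and
\begin{equation}\label{add}
|A+\cP_A^\perp(D)|_*=|A|_*+|\cP_A^\perp(D)|_*.
\end{equation}

For a convex function $f:\mathbb R\to\mathbb R$, $f'(0)$ denotes the \emph{right} derivative at $0$ and $f'(1)$ the \emph{left} derivative at $1$. Both are finite, and $f'(0)\le f(1)-f(0)\le f'(1)$.

\section{The estimator}
Let $\lambda>0$ and take any solution
\begin{equation}\label{est}
(\widehat\beta,\hG)\in\argmin_{b\in\mathbb R^K,\ G\in\cM}\ \frac1{\sqrt{NT}}\Big|Y-\sum_{k=1}^Kb_kX_k-G\Big|_2+\frac{\lambda}{NT}|G|_*.
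\end{equation}
The estimated noise level $\widehat\sigma$ is the first term of the criterion evaluated at $(\widehat\beta,\hG)$. Throughout, $\ell=\lambda/\sqrt{NT}$ and $\Delta=\hG-\Gamma$.

\subsection{Restriction to a segment and consequences}\label{segment}
For fixed $G$, the minimization over $b$ in \eqref{est} is a least-squares problem with residual $M_X(Y-G)$. Hence $\hG$ minimizes $|M_X(Y-G)|_2+\ell|G|_*$. By \eqref{model}, the residual norm at $G=\Gamma+t\Delta$ is the convex function
\begin{equation}\label{f}
f(t)=|M_X(E)-tM_X(\Delta)|_2,\qquad\text{with}\quad f(0)=|M_X(E)|_2,\quad f(1)=\sqrt{NT}\,\widehat\sigma.
\end{equation}
For $t\in[0,1)$, minimality of $\hG$ and convexity of the nuclear norm give
$$f(1)-f(t)\le\ell\big(|\Gamma+t\Delta|_*-|\hG|_*\big)\le(1-t)\,\ell\big(|\Gamma|_*-|\hG|_*\big).$$
Dividing by $1-t$ and letting $t$ increase to $1$, we get
\begin{equation}\label{slope}
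f'(1)\le\ell\big(|\Gamma|_*-|\hG|_*\big).
\end{equation}
For a function of the form \eqref{f}, bounds on the two end slopes bound the length of the segment.

\begin{proposition}\label{triangle}
Let $A,B\in\cM$, $m=|B|_2>0$, and $f(t)=|A-tB|_2$. If $f'(0)\ge-\alpha m$ and $f'(1)\le\xi m$, where $\alpha\ge0$ and $0\le\xi<1$, then
$$m\le\left(\alpha+\frac{\xi}{\sqrt{1-\xi^2}}\right)|A|_2.$$
\end{proposition}

In the triangle with base $[0,B]$ and apex $A$, the cosines of the base angles are $-f'(0)/m$ and $f'(1)/m$. The foot of the altitude cuts the base into two signed lengths, and each term of the bound controls one of them. In the setting of \eqref{f}, the foot is the unpenalized least-squares fit on the line through $\Gamma$ and $\hG$. The first length is thus the fitted noise and the second is the shrinkage. For comparison, the factor in Theorem 1 of \cite{BCW14} has the form $2(\alpha+\xi)/(1-\xi^2)$.

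\section{Results}
\subsection{Error bounds for $\Gamma$ and the noise level}
The compatibility constant of $A\in\cM$ is
$$\kappa_{A,c}=\inf_{D\in C_{A,c},\ D\ne0}\frac{\sqrt{2\rank(A)}\,|M_X(D)|_2}{|\cP_A(D)|_*}.$$
For $A=0$ the infimum is over the empty set and equals $\infty$. Fix $\rho\in(0,1)$. For $\trho>0$ and $\tG\in\cM$, the constants of \cite{BG} are, with some arguments omitted,
\begin{gather*}
c=\frac{1+\rho+\trho}{1-\rho},\qquad d=\max\big(1+\trho,\ \rho(1+c)\big),\qquad e=d+\rho(1+c),\\
\eta=\frac{\lambda\sqrt{2\rank(\tG)}}{\sqrt{NT}\,\kappa_{\tG,c}},\qquad\theta_\infty=\frac{2e}{(1-d^2\eta^2)_+},\\
\theta(\rho,\trho)=\inf_{\tG\in\cM}\max\left(\theta_\infty\frac{\lambda\rank(\tG)\,|M_X(E)|_2}{\sqrt{NT}\,\kappa_{\tG,c}^2},\ \frac{|\Gamma-\tG|_*}{\trho}\right),\\
\theta_*(\rho)=\inf_{\trho>0}(1+c)\,\theta(\rho,\trho),\qquad\theta_\sigma(\rho)=\inf_{\trho>0}d\,\theta(\rho,\trho).
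\end{gather*}
The maximum is read as $\infty$ whenever $\theta_\infty=\infty$.

\begin{theorem}\label{main}
On the event $\mathcal E=\big\{|M_X(E)|_{\op}\le\rho\lambda|M_X(E)|_2/\sqrt{NT}\big\}$, every solution of \eqref{est} satisfies
$$|\hG-\Gamma|_*\le2\theta_*(\rho),\qquad\left|\widehat\sigma-\frac{|M_X(E)|_2}{\sqrt{NT}}\right|\le\frac{2\lambda}{NT}\,\theta_\sigma(\rho).$$
Both inequalities remain true if, in the definition of $\theta(\rho,\trho)$, $\theta_\infty$ is replaced by
$$\overline\theta_\infty=\rho(1+c)+\frac{1+\trho}{\sqrt{\big(1-(1+\trho)^2\eta^2\big)_+}}\ \le\ \frac{\theta_\infty}2.$$
\end{theorem}

The first assertion is Theorem 1 of \cite{BG}. The second matters most when $\rho$ is close to $1$, the choice favored in \cite{BG} because it permits a small penalty. For $\rho=0.99$ and $\trho=1$, $\theta_\infty$ is finite only if $\eta<1/297$, whereas $\overline\theta_\infty$ is finite as soon as $\eta<1/2$.

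The whole argument consists of Section \ref{segment} and the first two proofs in the Appendix. It is simpler than the original in two respects. First, the cone condition and the upper and lower bounds on $\widehat\sigma$ are read off the single chain \eqref{chain}, which holds whether or not the approximation error dominates. Second, Proposition \ref{triangle} replaces the expansion and factorization of the squared residual norms and the feedback of the error of $\widehat\sigma$. That feedback is what brings $d$ into the denominator of $\theta_\infty$, so removing it also improves the result.

\begin{remark}
The estimator can attain the bound of Proposition \ref{triangle}. Take all $X_k=0$, $\ell<1$, and $N=T=n+1$ with $n\ge(\rho\ell)^{-2}$. Let $E=\diag(0,1,\dots,1)$, so that $\mathcal E$ holds. Let $y=\ell\sqrt{n/(1-\ell^2)}\ge1$ and $\Gamma=\diag(\gamma,0,\dots,0)$ with $\gamma\ge y$. The matrix $R=\diag(y,1,\dots,1)$ satisfies $|R|_{\op}=\ell|R|_2$. By the Cauchy--Schwarz inequality and trace duality, $|Y-G|_2+\ell|G|_*\ge\langle R,Y\rangle/|R|_2$ for all $G$, with equality at $\hG=Y-R$. For this solution $f(t)=\sqrt{n+t^2y^2}$ and $m=y$, so Proposition \ref{triangle} holds with equality for $\alpha=0$ and $\xi=\ell$. We do not claim that the constants of Theorem \ref{main} are optimal.
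\end{remark}

\subsection{Rates of convergence}
For completeness, we recall how rates are deduced in \cite{BG}. Let $N$ and $T$ go to infinity with $K$, $\rho$, and $\trho$ fixed and $\lambda=\lambda_N$.

\begin{assumption}\label{ass}
For some positive sequences $\{r_N\}$ and $\{\mu_N\}$ and some $\kappa>0$:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\mathbb P(\mathcal E)\to1$ and $|E|_2=O_P(\sqrt{NT})$;
\item $\Gamma=\Gamma^l+\Gamma^d$, where $\rank(\Gamma^l)=O_P(r_N)$, $|\Gamma^d|_*=O_P(\lambda_Nr_N)$, and $\mathbb P(\kappa_{\Gamma^l,c}\ge\kappa)\to1$;
\item $\lambda_N^2r_N=o(NT)$;
\item the matrix with entries $\langle X_k,X_j\rangle/(NT)$ converges in probability to a positive definite matrix and, for all $k$, $\langle X_k,E\rangle=O_P(\sqrt{NT})$ and $|X_k|_{\op}=O_P(\mu_N)$.
\end{enumerate}
\end{assumption}

\begin{corollary}\label{rates}
Under Assumption \ref{ass}, $|\hG-\Gamma|_*=O_P(\lambda_Nr_N)$,
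$$\widehat\sigma-\frac{|M_X(E)|_2}{\sqrt{NT}}=O_P\left(\frac{\lambda_N^2r_N}{NT}\right),\qquad\widehat\beta-\beta=O_P\left(\frac{\lambda_Nr_N\mu_N}{NT}+\frac1{\sqrt{NT}}\right).$$
\end{corollary}

These correspond to the rates in Theorem 2 of \cite{BG}. Condition (iii) is not listed there, and we state it because it keeps $\theta_\infty$ bounded. Centering $\widehat\sigma$ at the limit of $|E|_2/\sqrt{NT}$ would also require a rate for that convergence. The results of \cite{BG} on rank estimation and on the second stage are not treated here.

\begin{thebibliography}{99}
\bibitem{Bai} J. Bai. Panel data models with interactive fixed effects. \emph{Econometrica}, 77:1229--1279, 2009.
\bibitem{BCW11} A. Belloni, V. Chernozhukov, and L. Wang. Square-root lasso: pivotal recovery of sparse signals via conic programming. \emph{Biometrika}, 98:791--806, 2011.
\bibitem{BCW14} A. Belloni, V. Chernozhukov, and L. Wang. Pivotal estimation via square-root Lasso in nonparametric regression. \emph{Ann. Statist.}, 42:757--788, 2014.
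\bibitem{BG} J. Beyhum and E. Gautier. Square-root nuclear norm penalized estimator for panel data models with approximately low-rank unobserved heterogeneity. arXiv:1904.09192, 2019.
\bibitem{BRT} P. J. Bickel, Y. Ritov, and A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.}, 37:1705--1732, 2009.
\bibitem{BvdG} P. B\"uhlmann and S. van de Geer. \emph{Statistics for High-Dimensional Data}. Springer, 2011.
\bibitem{CEN} G. C. Calafiore, L. El Ghaoui, and C. Novara. Sparse identification of posynomial models. arXiv:1311.4362, 2013.
\bibitem{Der} A. Derumigny. Improved bounds for Square-Root Lasso and Square-Root Slope. arXiv:1703.02907, 2017.
\bibitem{GK} S. Ga\"iffas and O. Klopp. High dimensional matrix estimation with unknown variance of the noise. arXiv:1112.3055.
\bibitem{Giraud} C. Giraud. \emph{Introduction to High-Dimensional Statistics}. Chapman and Hall/CRC, 2014.
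\bibitem{KLT} V. Koltchinskii, K. Lounici, and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.}, 39:2302--2329, 2011.
\bibitem{MW} H. R. Moon and M. Weidner. Nuclear norm regularized estimation of panel regression models. arXiv:1810.10987, 2018.
\bibitem{OTH} S. Oymak, C. Thrampoulidis, and B. Hassibi. The squared-error of generalized LASSO: a precise analysis. arXiv:1311.0830, 2013.
\bibitem{RFP} B. Recht, M. Fazel, and P. A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. \emph{SIAM Rev.}, 52:471--501, 2010.
\bibitem{SvdG} B. Stucky and S. van de Geer. Sharp oracle inequalities for square root regularization. \emph{J. Mach. Learn. Res.}, 18:1--29, 2017.
\end{thebibliography}

\section*{Appendix}

\subsubsection*{Proof of Proposition \ref{triangle}}
Let $x=\langle A,B\rangle/m$ and $y=m-x$, and let $h\le|A|_2$ be the distance from $A$ to the line $\mathbb RB$. By the Pythagorean theorem, $f(t)^2=h^2+(tm-x)^2$. Taking one-sided derivatives gives $f(0)f'(0)=-mx$ and $f(1)f'(1)=my$, so
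$$x\le\alpha|A|_2,\qquad y\le\xi\sqrt{h^2+y^2}.$$
The second inequality implies $y\le\xi h/\sqrt{1-\xi^2}$ (square it if $y>0$). Adding the bounds on $x$ and $y$ gives the result.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{main}}
Fix $\tG\in\cM$ and $\trho>0$, let $f$ be as in \eqref{f}, and set
$$q=|\cP_{\tG}^\perp(\Delta)|_*,\qquad w=\max\left(|\cP_{\tG}(\Delta)|_*,\ 2|\Gamma-\tG|_*/\trho\right),$$
so that $|\Delta|_*\le w+q$.

\medskip\noindent\emph{Step 1: both errors are controlled by $w$.}
If $f(0)>0$, trace duality and $\mathcal E$ give
$$f'(0)=-\langle M_X(E),\Delta\rangle/f(0)\ge-\rho\ell|\Delta|_*.$$
The lower bound also holds if $f(0)=0$, since then $f'(0)\ge0$. Next, write
$$\hG=\big(\tG+\cP_{\tG}^\perp(\Delta)\big)+\cP_{\tG}(\Delta)+(\Gamma-\tG).$$
By \eqref{add}, the triangle inequality, and $|\tG|_*\ge|\Gamma|_*-|\Gamma-\tG|_*$,
$$|\Gamma|_*-|\hG|_*\le|\cP_{\tG}(\Delta)|_*+2|\Gamma-\tG|_*-q\le(1+\trho)w-q.$$
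Together with \eqref{slope} and the convexity of $f$, these bounds give
\begin{equation}\label{chain}
-\rho\ell(w+q)\ \le\ f'(0)\ \le\ f(1)-f(0)\ \le\ f'(1)\ \le\ \ell\big((1+\trho)w-q\big).
\end{equation}
Comparing the two ends yields $q\le cw$. Hence every term of \eqref{chain} lies between $-\rho(1+c)\ell w$ and $(1+\trho)\ell w$, and
\begin{equation}\label{both}
|\Delta|_*\le(1+c)w,\qquad|f(1)-f(0)|\le d\ell w.
\end{equation}

\medskip\noindent\emph{Step 2: a bound on $w$.} We claim that
\begin{equation}\label{w}
w\le\max\left(\overline\theta_\infty\,\eta^2f(0)/\ell,\ 2|\Gamma-\tG|_*/\trho\right).
\end{equation}
There is nothing to prove unless $(1+\trho)\eta<1$ and $w=|\cP_{\tG}(\Delta)|_*>0$. Then $q\le cw$ says that $\Delta\in C_{\tG,c}$. With $m=|M_X(\Delta)|_2$, the definition of $\kappa_{\tG,c}$ gives $0<\ell w\le\eta m$. By Step 1,
$$f'(0)\ge-\rho(1+c)\eta\,m,\qquad f'(1)\le(1+\trho)\eta\,m.$$
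Proposition \ref{triangle} now gives $m\le\overline\theta_\infty\,\eta f(0)$, and \eqref{w} follows from $\ell w\le\eta m$.

\medskip
Since $\eta^2/\ell=2\lambda\rank(\tG)/(\sqrt{NT}\,\kappa_{\tG,c}^2)$, the right-hand side of \eqref{w} is twice the maximum in the definition of $\theta(\rho,\trho)$, with $\overline\theta_\infty$ in place of $\theta_\infty$. Insert \eqref{w} in \eqref{both}, divide the second inequality by $\sqrt{NT}$, and take infima over $\tG$ and $\trho$. This proves both bounds with $\overline\theta_\infty$. They hold with $\theta_\infty$ as well, because $1+\trho\le d$ and $z\le\sqrt z\le1$ for $z\in[0,1]$ imply
$$\overline\theta_\infty\le\frac{\rho(1+c)+d}{(1-d^2\eta^2)_+}=\frac{\theta_\infty}2.\eqno\Box$$

\subsubsection*{Proof of Corollary \ref{rates}}
Take $\tG=\Gamma^l$ in the definition of $\theta(\rho,\trho)$. By (ii) and (iii), $\eta=o_P(1)$, so $\theta_\infty\le4e$ with probability tending to one. Since $|M_X(E)|_2\le|E|_2$, (i) and (ii) give $\theta(\rho,\trho)=O_P(\lambda_Nr_N)$, and Theorem \ref{main} yields the first two rates. The normal equations for $\widehat\beta$ are
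$$\sum_{j=1}^K\langle X_k,X_j\rangle(\widehat\beta_j-\beta_j)=\langle X_k,E\rangle-\langle X_k,\Delta\rangle,\qquad k=1,\dots,K.$$
The last rate follows from (iv) and $|\langle X_k,\Delta\rangle|\le|X_k|_{\op}|\Delta|_*$.\hfill$\Box$

\end{document}
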